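\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Md}{\mathbb{M}^{n+1}(\delta)}
\newcommand{\Mndr}{\mathcal{M}(n,\delta,R)}
\newcommand{\nablab}{\overline{\nabla}}
\newcommand{\td}{t_{\delta}}
\newcommand{\sd}{s_{\delta}}
\newcommand{\cd}{c_{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Hinf}{\|H\|_{\infty}}
\newcommand{\Binf}{\|B\|_{\infty}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Sharp extrinsic radius pinching]{Sharp extrinsic radius pinching in space forms and the role of the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

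\begin{document}

\begin{abstract}
Let $M^n$ be a closed connected hypersurface of a space form whose extrinsic radius $R$ attains the lower bound given by $\Hinf$ up to a relative error $\eps$. We show that its Hausdorff distance to the circumscribed sphere is at most $C(\eps A)^{2/n}R$, with an additional logarithm if $n=2$, where $A$ is the normalized volume of $M$. This is sharp in $\eps$ and $A$ simultaneously. In particular, without a volume bound there are embedded examples with $\eps$ arbitrarily small which pass arbitrarily close to the center. For the diffeomorphism theorem, on the contrary, no volume bound is needed: $M$ is a sphere if $\eps\leq c(R\Binf)^{1-n}$, or if $M$ is embedded and $\eps\leq c(R\Binf)^{-n/2}$. Both exponents are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Md$, $n\geq2$, be the simply connected space form of curvature $\delta$, and let $\phi:(M^n,g)\to\Md$ be an isometric immersion of a closed, connected, oriented manifold. When $\delta>0$, the image is assumed to lie in an open hemisphere. The \emph{extrinsic radius} $R$ is the radius of the smallest closed ball $\overline B(p_0,R)$ containing $\phi(M)$. We write $S(p_0,R)$ for the boundary of this ball and $\Mndr$ for the class of all such hypersurfaces, \emph{with no restriction on their volume} $V(M)$. The second fundamental form is $B$ and the mean curvature is $H=\frac1n\tr B$.

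Geodesic spheres of radius $R$ have mean curvature $1/\td(R)$, in the notation of Section \ref{prelim}. By results of Hasanis--Koutroufiotis \cite{HK} and Baikoussis--Koufogiorgos \cite{BK}, one always has $\td(R)\Hinf\geq1$, with equality only for these spheres. We ask how close to $S(p_0,R)$ a hypersurface must be if
\begin{equation}
\td(R)\,\Hinf\leq1+\eps,\qquad 0<\eps\leq1,\tag{$P_\eps$}
\end{equation}
and on which other invariants the answer has to depend.

Following the work of Colbois and Grosjean \cite{CG} on the first eigenvalue, Roth \cite{Ro1} proved two theorems for hypersurfaces of volume $1$. If $\eps$ is small in terms of $n$, $\delta$ and $\Hinf$, then $M$ is Hausdorff close to $S(p_0,R)$. If $\eps$ is small in terms of $n$, $\delta$ and $\Binf$, then $M$ is diffeomorphic and almost isometric to $S(p_0,R)$. There are versions for higher order mean curvatures \cite{Ro2} and for anisotropic ones \cite{In}.

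In $\R^{n+1}$, Aubry, Grosjean and Roth \cite{AGR} treated an integral pinching condition. Under a bound on $V(M)\|H\|_q^n$ with $q>n$, they estimated the oscillation of the distance to the center by $C\eps^\alpha$, with an exponent $\alpha\leq\frac1{n+2}$. They obtained the diffeomorphism under a bound on $V(M)\|B\|_q^n$. Aubry and Grosjean \cite{AG} extended Hausdorff convergence to $q>n-1$. They also showed, with no volume bound, that $M$ approaches every point of the sphere as $\eps\to0$. For eigenvalue pinching in Riemannian manifolds, Hu and Xu \cite{HX} obtained the Hausdorff exponent $\frac1{2(2n+1)}$ under a bound on $V(M)\Hinf^n$. All these results on Hausdorff closeness and on the diffeomorphism type assume a bound involving the volume.

In this paper we find the optimal estimates under $(P_\eps)$, in all dimensions and all space forms, and we decide where the volume is needed. Set
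$$A=\frac{V(M)}{V(S(p_0,R))},\qquad \Lambda=R\,\Binf,\qquad
\omega(t)=\begin{cases}t\log(2+1/t)&\text{if }n=2,\\ t^{2/n}&\text{if }n\geq3.\end{cases}$$
Unless otherwise stated, $c$ and $C$ are positive constants \emph{depending only on $n$ and $\delta R^2$}, locally uniformly in $\delta R^2\in(-\infty,\pi^2/4)$. In Euclidean space they depend only on $n$.

\begin{thm}\label{thm1}
Let $M\in\Mndr$ satisfy $(P_\eps)$. Then
\begin{enumerate}[i)]
\item every point of $\phi(M)$ is at distance at most $C\omega(\eps A)R$ from $S(p_0,R)$;
\item every $x\in S(p_0,R)$ is at distance at most $C\omega(\eps)R$ from $\phi(M)$, and
$$V\big(\phi^{-1}(B(x,tR))\big)\geq c\,t^n\,V(M)\qquad\text{for }C\omega(\eps)\leq t\leq1.$$
\end{enumerate}
In particular, $d_H\big(\phi(M),S(p_0,R)\big)\leq C\omega(\eps A)R$.
\end{thm}

Let $F:M\to S(p_0,R)$ be the radial projection, which is defined when $p_0\notin\phi(M)$. The volume plays no part in the next statement.

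\begin{thm}\label{thm2}
Let $M\in\Mndr$ satisfy $(P_\eps)$. Assume that
\begin{enumerate}[i)]
\item $\eps\leq c\Lambda^{1-n}$, or
\item $\phi$ is an embedding and $\eps\leq c\Lambda^{-n/2}$.
\end{enumerate}
Then $F$ is a diffeomorphism, and $\big||dF(v)|^2-1\big|\leq C\omega(\eps)$ for every unit vector $v\in TM$.
\end{thm}

\noindent{\bfseries Remark.} If $V(M)=1$ and $\delta$, $\Hinf$ are given, then $(P_\eps)$ with small $\eps$ keeps $R$ near $\td^{-1}(1/\Hinf)$, so that $A$ and $\delta R^2$ are controlled. Thus Theorems 1 and 2 of \cite{Ro1} follow. Theorem \ref{thm5} below removes the volume bound from the diffeomorphism theorem for integral norms as well.
\medskip

Up to the values of the constants, none of these estimates can be improved.

\begin{thm}\label{thm3}
Let $0<\eps\leq c$, $A_0\geq2$ and $\eta>0$. For each of the following properties, some embedded $M\in\Mndr$ satisfying $(P_\eps)$ has that property.
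\begin{enumerate}[i)]
\item $A\leq2$, and $M$ misses $B(x,c\,\omega(\eps)R)$ for some $x\in S(p_0,R)$.
\item $A\leq A_0$, and a point of $M$ is at distance at least $c\min\{1,\omega(\eps A_0)\}R$ from $S(p_0,R)$.
\item $A\leq C/\eps$, and $M$ meets $B(p_0,\eta)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm4}
For every $\Lambda_0\geq C$, the class $\Mndr$ contains
\begin{enumerate}[i)]
\item a hypersurface which is not simply connected, has $\Lambda\leq\Lambda_0$, and satisfies $(P_\eps)$ with $\eps=C\Lambda_0^{1-n}$;
\item an embedded $\Ss^1\times\Ss^{n-1}$ which has $\Lambda\leq\Lambda_0$ and $A\leq3$, and satisfies $(P_\eps)$ with $\eps=C\Lambda_0^{-n/2}$.
\end{enumerate}
\end{thm}

Instead of the Moser iteration of \cite{CG,Ro1,AGR}, we combine an $L^1$-bound for a Laplacian with the classical monotonicity formula (see \cite{Si}). The immersed case of Theorem \ref{thm2} comes from a maximum principle on the part of $M$ which is locally a radial graph. Spheres joined by small necks were used in \cite{AGR} for integral pinching; here the mean curvature must in addition obey an almost optimal pointwise bound. The examples of Theorem \ref{thm3} $ii)$, $iii)$ are built with saddle towers, whose use for desingularization goes back to Traizet \cite{Tr} and Kapouleas \cite{Kap}. We also mention the sharp estimates of Krummel and Maggi \cite{KM} for a related problem, where $H$ is bounded from above and the deficit is that of the perimeter. Their $C^0$-rates for nearly spherical sets are $t\log(1/t)$ if $n=2$ and $t^{1/(n-1)}$ if $n\geq3$.

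\section{Preliminaries}\label{prelim}

Let $\sd$ solve $\sd''+\delta\sd=0$, $\sd(0)=0$, $\sd'(0)=1$, and put $\cd=\sd'$, $\td=\sd/\cd$. Our statements are invariant under scaling, so \emph{in all proofs we take $R=1$}. We write $V=V(M)$ and $h=1/\td(1)$. Then $(P_\eps)$ reads $|H|\leq(1+\eps)h$, we have $\Lambda\geq h$, and
\begin{equation}\label{trig}
\cd(r)-h\,\sd(r)=\sd(1-r)/\sd(1).
\end{equation}
Let $r$ be the distance to $p_0$ and $\Pi$ the direction seen from $p_0$, with values in the unit sphere $(\Ss^n,g_{\Ss})$. The ambient metric is $dr^2+\sd^2(r)g_\Ss$. For a unit vector $v\in TM$,
\begin{equation}\label{dF}
|dF(v)|^2=\frac{\sd^2(1)}{\sd^2(r)}\big(1-dr(v)^2\big).
\end{equation}
Ambient operators carry a bar, $\nu$ is the unit normal, $B(X,Y)=\langle\nablab_X\nu,Y\rangle$ and $\Delta=\ddiv\nabla$. The restriction to $M$ of an ambient function $P$ satisfies
\begin{equation}\label{hess}
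\nabla^2P=\nablab^2P-dP(\nu)B,\qquad \Delta P=\overline\Delta P-\nablab^2P(\nu,\nu)-nH\,dP(\nu).
\end{equation}
In the variable $u=\int_r^1ds/\sd(s)$ the ambient metric becomes $\sd^2(r)(du^2+g_\Ss)$. By the formula for conformal changes, the graph of a function $u$ on a domain of $\Ss^n$, with its outward normal, satisfies
\begin{equation}\label{graph}
n\,\sd(r)H=Qu+\frac{n\,\cd(r)}{W},\qquad Qu=\ddiv\frac{\nabla u}{W},\quad W=\sqrt{1+|\nabla u|^2}.
\end{equation}
Derivatives of functions on $\Ss^n$ are always taken with respect to $g_\Ss$.

Integral norms are normalized: $\|v\|_q^q=\frac1V\int_M|v|^q$. We need the $L^2$-version of the radius inequality, with a remainder and for every sign of $\delta$.

\begin{prop}\label{L2}
If $M\in\mathcal M(n,\delta,1)$, then
$$\frac cV\int_M\big(1-r+r^2|\nabla r|^2\big)\leq\td^2(1)\|H\|_2^2-1.$$
\end{prop}

\begin{proof}
Let $T=\td(1)$ and $a=\td(r)/T$. We have
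\begin{align*}
\ddiv(\td(r)\nabla r)&=n+\delta\td^2(r)|\nabla r|^2-nH\td(r)\langle\nablab r,\nu\rangle\\
&\geq n+\delta T^2a^2|\nabla r|^2-\tfrac n2T^2H^2-\tfrac n2a^2(1-|\nabla r|^2)\\
&=\tfrac n2(1-T^2H^2)+\tfrac n2(1-a^2)+\big(\tfrac n2+\delta T^2\big)a^2|\nabla r|^2.
\end{align*}
As $\delta T^2>-1$ and $n\geq2$, the result follows by integration.
\end{proof}

The corresponding diffeomorphism theorem was proved with a volume bound in \cite[Theorem 4]{Ro1}, for $\delta\geq0$ and $q=\infty$, and in \cite{AGR}, for $\delta=0$ and with $\|H\|_p$, $p>2$, in place of $\|H\|_2$.

\begin{thm}\label{thm5}
Let $n<q<\infty$ and $0<\theta<1$. There is $c>0$, depending only on $n$, $\delta R^2$, $q$ and $\theta$, such that if $M\in\Mndr$ and
$$\td(R)\|H\|_2\leq1+c\,\big(R\|B\|_q\big)^{-\frac{nq}{q-n}},$$
then $F$ is a diffeomorphism and $\big||dF(v)|^2-1\big|\leq\theta$ for all unit vectors $v$.
\end{thm}

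We do not claim that the exponent in this last theorem is optimal.

\section{An $L^1$-approach to pinching}\label{L1}

Assume $(P_\eps)$. We measure the distance to $S(p_0,1)$ by the smooth function
$$f=\int_r^1\sd(s)\,ds,\qquad c(1-r)\leq f\leq C(1-r).$$
Note that $\min_Mf=0$ and $|\nabla f|=\sd(r)|\nabla r|$.

\begin{lem}\label{lemf}
We have $|\nabla^2f|\leq C\Lambda$, $|\Delta f|\leq C$, $\Delta f\leq C\eps-cf$, and
$$\int_M\big(f+|\Delta f|\big)\leq C\eps V.$$
\end{lem}

\begin{proof}
Since $\nablab^2f=-\cd(r)\langle\cdot,\cdot\rangle$, formula \eqref{hess} gives the first two bounds and
$$\Delta f=nH\sd(r)\langle\nablab r,\nu\rangle-n\cd(r)\leq C\eps-n\big(\cd(r)-h\sd(r)\big).$$
The third bound follows from \eqref{trig}. Now integrate, using $\int\Delta f=0$ and $\int|\Delta f|=2\int(\Delta f)_+$.
\end{proof}

We localize this estimate. For $x\in\overline B(p_0,1)$, let $d$ be the ambient distance to $x$ and $V(x,t)$ the volume of $\{d<t\}\subset M$. For $d\leq1$, \eqref{hess} gives $\frac12\Delta d^2=n+O(d)$. We fix a small constant $t_0\leq\frac14$; in particular $\Delta d^2\geq n$ on $\{d\leq t_0\}$. Let $\psi$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set
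$$\hat\psi(s)=-s\psi'(s),\qquad\Psi(s)=\int_s^\infty a\,\psi(a)\,da,\qquad I_v(t)=t^{-n}\int_Mv\,\psi(d/t).$$

\begin{lem}\label{mono}
If $v\geq0$ is Lipschitz and $0<t<t_0$, then
$$\Big|I_v'(t)-t^{-n-1}\int_Mv\,\hat\psi(d/t)\langle\nablab d,\nu\rangle^2-t^{1-n}\int_M\Psi(d/t)\,\Delta v\Big|\leq CI_v(t),$$
where $\Delta v$ is understood as a distribution.
\end{lem}

\begin{proof}
Omitting the argument $d/t$, we have $t^{n+1}I_v'=\int v(\hat\psi-n\psi)$. The divergence theorem for $v\,\psi\,d\,\nabla d$ gives
$$0=\int_Mv\psi\,(n+O(d))-\int_Mv\hat\psi|\nabla d|^2+\int_M\langle\nabla v,\psi\,d\,\nabla d\rangle.$$
Add the two identities and use $\psi\,d\,\nabla d=-t^2\nabla(\Psi(d/t))$.
\end{proof}

\begin{lem}\label{aver}
We have $V\geq c$. For all $x\in\overline B(p_0,1)$,
\begin{gather}
V(x,t)\leq CVt^n,\qquad\int_{\{d<t\}}f\leq CV\omega(\eps)\,t^n\qquad(t>0),\label{av1}\\
I_f(t)\leq C\eps V\Big(1+\int_t^{t_0}s^{1-n}ds\Big)\qquad(0<t\leq t_0).\label{av2}
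\end{gather}
\end{lem}

\begin{proof}
By Lemma \ref{mono}, $e^{Ct}I_1(t)$ is nondecreasing. This gives the bound for $V(x,t)$, and also $V\geq c$ when we take $x\in\phi(M)$ and let $t\to0$. Lemmas \ref{lemf} and \ref{mono} then give
$$\big(e^{Ct}I_f\big)'\geq-CV\min\{t,\eps t^{1-n}\},\qquad I_f(t_0)\leq C\eps V.$$
Integration yields \eqref{av2}. Since $\int_0^1\min\{s,\eps s^{1-n}\}ds\leq C\omega(\eps)$, it also yields $I_f\leq CV\omega(\eps)$. This proves \eqref{av1} for $t\leq t_0/2$. For larger $t$ it follows from Lemma \ref{lemf}.
\end{proof}

\section{Proof of the Theorems}

We shall use three lemmas, proved in Section \ref{tech}. The first is a reverse form of monotonicity at the points of the circumscribed sphere.

\begin{lem}\label{doubling}
Assume $(P_\eps)$. For $x\in S(p_0,1)$ and $0<t\leq t_0$,
$$V(x,t_0/2)\leq C\big(t^{-n}V(x,t)+V\omega(\eps)/t\big).$$
\end{lem}

The second needs no pinching. For $0<\theta\leq\frac12$, let
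$$\Omega=\Omega_\theta=\{y\in M:\ 1-r<\theta,\ |\nabla r|<\theta\}.$$
This open set contains the points where $r=1$, so it is not empty. By \eqref{dF}, $\Pi$ is a local diffeomorphism near $\overline\Omega$, and $g_0=\Pi^*g_\Ss$ satisfies $cg\leq g_0\leq Cg$ on $\overline\Omega$. If $\overline\Omega=M$, then $F$ is a covering map, hence a diffeomorphism. Otherwise, let $\rho$ be the $g_0$-distance to $\partial\Omega$ in $\Omega$, extended by $0$ outside $\Omega$. It is $C$-Lipschitz on $(M,g)$.

\begin{lem}\label{dist}
Assume $\overline\Omega\neq M$. Then $\rho<\pi$. For each $y\in\Omega$ there is $\xi\in\Ss^n$ such that $\rho\leq d_{\Ss^n}(\Pi(\cdot),\xi)$ near $y$, with equality at $y$. Moreover, $\Delta_{g_0}\rho\leq(n-1)/\rho$ in $\Omega$ in the sense of distributions.
\end{lem}

The third lemma serves for the examples. We let $\mathcal G=SO(2)\times SO(n-1)$ act by rotations about $p_0$.

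\begin{lem}\label{junction}
Let $\Gamma\subset B(p_0,1)$ be an $(n-1)$-dimensional orbit of $\mathcal G$. In a neighborhood of $\Gamma$, let $\Sigma_1,\dots,\Sigma_{2k}$, $k\geq2$, be smooth $\mathcal G$-invariant hypersurfaces with common boundary $\Gamma$, on which $|H|<h'$ up to the boundary. Assume that their unit conormals along $\Gamma$ are pairwise distinct and have sum zero. Then $\bigcup\Sigma_j$ can be modified in an arbitrarily small neighborhood of $\Gamma$, with an arbitrarily small change of volume, into a smooth embedded hypersurface which connects all the $\Sigma_j$ and satisfies $|H|<h'$.
\end{lem}

\subsection{Proof of Theorem \ref{thm1}}

$i)$ Let $y\in M$ with $m=f(y)>0$, and take $x=\phi(y)$. For a large constant $C_1$, the function $v=(f+C_1d^2-m/2)_+$ is subharmonic on $\{d<t_0\}$, and $t=(m/2C_1)^{1/2}$ is less than $t_0$. By Lemma \ref{mono}, $e^{Cs}I_v(s)$ is nondecreasing, and its limit at $0$ is at least $c\,v(y)=cm/2$. Since $v\leq f$ on $\{d\leq t\}$, \eqref{av2} gives
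$$cm\leq I_v(t)\leq I_f(t)\leq C\eps V\Big(1+\int_t^{t_0}s^{1-n}ds\Big).$$
For $n\geq3$ this says $m^{n/2}\leq C\eps V$. For $n=2$ it says $m\leq C\eps V\log(2+1/m)$, and we distinguish the cases $m\leq\eps V$ and $m>\eps V$. In every case $m\leq C\omega(\eps V)\leq C\omega(\eps A)$.

$ii)$ If $x,x'\in S(p_0,1)$ are at distance at most $t_0/4$, Lemma \ref{doubling} at $x'$ with $t=t_0/4$ gives
$$V(x',t_0/2)\leq C\big(V(x,t_0/2)+V\omega(\eps)\big).$$
After a bounded number of iterations, this holds for all $x,x'\in S(p_0,1)$. A bounded number of balls $B(x',t_0/2)$ cover $\{1-r\leq t_0/4\}$, and the rest of $M$ has volume at most $C\eps V$ by Lemma \ref{lemf}. Using Lemma \ref{doubling} once more, we get
$$V\leq C_2\big(t^{-n}V(x,t)+V\omega(\eps)/t\big)\qquad(0<t\leq t_0).$$
Thus $V(x,t)\geq Vt^n/2C_2$ for $2C_2\omega(\eps)\leq t\leq t_0$. This proves $ii)$ with $C=6C_2/t_0$, the statement being trivial if $2C_2\omega(\eps)>t_0$. The bound for $d_H$ follows because $A\geq c$.\qed

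\subsection{Proof of Theorems \ref{thm2} and \ref{thm5}}

For Theorem \ref{thm2} we take $\Omega=\Omega_{1/2}$ and first show that $\overline\Omega=M$.

\medskip\noindent\emph{The immersed case.} Suppose that $\overline\Omega\neq M$. Let $\eta>0$ be a small constant, on which $c$ and $C$ will not depend. Put
$$\tau=\eta/\Lambda,\qquad\mu=\eta\tau^{n-1},\qquad b(t)=1+\tau t^{-n-1}.$$
Define $G$ on $[\tau,\pi]$ by
$$G(\pi)=0,\qquad G'(t)=-\frac{\mu}{\sin^{n-1}t}\int_t^\pi b(s)\sin^{n-1}s\,ds,$$
and set $G=G(\tau)$ on $[0,\tau]$. The integral is at most $C(\pi-t)^n$. Hence, on $(\tau,\pi)$,
\begin{gather*}
G''+(n-1)\cot t\;G'=\mu b,\\
0\leq-G'\leq C\mu t^{1-n}\leq C\eta,\qquad|G''|+|G'\cot t|\leq C\mu t^{-n}\leq C/t.
\end{gather*}
Let $y$ be a minimum point of $f-G(\rho)$ on $M$. The function $G(\rho)$ is $C\eta$-Lipschitz with values in $[0,C\eta]$, and $\min f=0$. Therefore $f(y)+|\nabla f|(y)\leq C\eta$. As $|\nabla^2f|\leq C\Lambda$, we still have $f+|\nabla f|\leq C\eta$ at intrinsic distance at most $C\tau$ from $y$. For small $\eta$ all these points lie in $\Omega$. Consequently $t:=\rho(y)\in(\tau,\pi)$.

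Take $\xi$ as in Lemma \ref{dist} and let $P=G(d_{\Ss^n}(\Pi(\cdot),\xi))$. Since $G$ is nonincreasing, $f-P$ has a local minimum at $y$. At this point,
$$|\nabla r|\leq C|\nabla f|=C|\nabla P|\leq C|G'(t)|,\qquad\Delta P\leq\Delta f\leq C\eps.$$
As $P$ does not depend on $r$, its ambient Hessian is
$$\nablab^2P=\nabla^2_{\Ss}P-\frac{\cd(r)}{\sd(r)}\,(dr\otimes dP+dP\otimes dr).$$
The part of $\nu$ orthogonal to $\nablab r$ has length $|\nabla r|$. So \eqref{hess} gives, at $y$,
$$\Delta P\geq\frac{\mu b(t)}{\sd^2(r)}-\frac Ct|\nabla r|^2-C|\nabla r||G'(t)|\geq c\mu b(t)-\frac CtG'(t)^2.$$
Finally,
$$\frac{G'(t)^2}{t}\leq C\eta\Big(\frac\tau t\Big)^{n-1}\mu t^{-n}\leq C\eta\mu\tau t^{-n-1}\leq C\eta\mu b(t).$$
If $\eta$ is fixed small enough, we conclude that $\eta^n\Lambda^{1-n}=\mu\leq C\eps$. This contradicts hypothesis $i)$ for a suitable $c$.

\medskip\noindent\emph{The embedded case.} The two thresholds agree for $n=2$, so let $n\geq3$. From $f\geq0$, $|\nabla^2f|\leq C\Lambda$ and Taylor's formula along the geodesics of $M$, we get $|\nabla f|^2\leq C\Lambda f$. Hence $U=\{1-r<c_1/\Lambda\}$ is contained in $\Omega$ for a small constant $c_1$. Hypothesis $ii)$ makes $\Lambda\omega(\eps)$ as small as we wish.

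Let $\xi\in\Ss^n$. By Theorem \ref{thm1} $ii)$, there is $y\in M$ such that $1-r(y)$ and $d_{\Ss^n}(\Pi(y),\xi)$ are at most $C\omega(\eps)$. Lift the geodesic from $\Pi(y)$ to $\xi$, starting at $y$. As long as the lift stays in $U$, its length is at most $C\omega(\eps)$, so $1-r\leq C\omega(\eps)<c_1/2\Lambda$ along it. Thus the whole geodesic lifts, and $\Pi^{-1}(\xi)$ meets $U$.

Let $s(\xi)\in U$ be the point of $\Pi^{-1}(\xi)$ where $r$ is largest. It is unique because $\phi$ is injective. Suppose that $\xi_i\to\xi$ and $s(\xi_i)\to y'$. Since $\Pi$ is open near $s(\xi)$, we have $r(y')\geq r(s(\xi))$, and so $y'=s(\xi)$. Hence $s$ is a continuous section of a local diffeomorphism. Its image is open and compact, and therefore $M=U=\Omega$.

\medskip\noindent\emph{The estimate of $dF$.} In both cases $F$ is a diffeomorphism, and $M$ is the graph of a function $u\geq0$ with $u+|\nabla u|\leq C$. Hence $A\leq C$, and $u\leq C\omega(\eps)$ by Theorem \ref{thm1}. By \eqref{graph}, $|Qu|\leq C$, so $\nabla u$ is bounded in some $C^{\alpha}$ \cite[Theorem 13.1]{GT}. We may then regard $\ddiv(W^{-1}\nabla u)=O(1)$ as a linear equation with H\"older coefficients. The interior estimate \cite[Theorem 8.32]{GT} on balls of radius $t$ gives $|\nabla u|\leq C(t^{-1}\sup u+t)$. Taking $t=c\sqrt{\omega(\eps)}$, we find $|\nabla u|^2\leq C\omega(\eps)$, and \eqref{dF} completes the proof of Theorem \ref{thm2}.

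\medskip\noindent\emph{Integral pinching.} We now prove Theorem \ref{thm5}, and let constants depend also on $q$ and $\theta$. By \eqref{dF}, after decreasing $\theta$, it is enough to prove $\overline{\Omega_\theta}=M$. Suppose the contrary, and write $\td(1)\|H\|_2=1+\eps$. Proposition \ref{L2} gives $\|B\|_q\geq h$, so that $\eps$ is small.

Let $v=\max\{1-r,|\nabla r|\}$ and $w=\min\{1,(3-4v/\theta)_+\}$. Then $w$ is Lipschitz with compact support in $\Omega$, and $|\nabla w|\leq C(1+|B|)$. By Proposition \ref{L2}, the set $\{w<1\}$ has volume at most $C\eps V$. Let $k$ be smooth, positive and decreasing on $(0,\pi)$. Testing the inequality of Lemma \ref{dist} with $\rho^{1-n}k(\rho)w^q$, we obtain, in the metric $g_0$,
$$\int_\Omega\rho^{1-n}|k'(\rho)|\,w^q\leq q\int_\Omega\rho^{1-n}k(\rho)\,w^{q-1}|\nabla w|.$$
For $k=\rho^{n-q}$, H\"older's inequality turns this into Hardy's inequality (compare \cite{Le} for Euclidean domains):
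$$\int_\Omega(w/\rho)^q\leq C\int_\Omega|\nabla w|^q\leq CV\|B\|_q^q.$$
For $k=\pi-\rho$, H\"older's inequality with exponents $\frac q{n-1}$, $q$, $\frac q{q-n}$ now gives
$$cV\leq\int_{\Omega\cap\{w<1\}}(w/\rho)^{n-1}|\nabla w|\leq CV\|B\|_q^n\,\eps^{1-n/q}.$$
This contradicts the hypothesis of Theorem \ref{thm5} for a suitable $c$.\qed

\subsection{Proof of Theorem \ref{thm3}}\label{ex1}

Each example below lies in $\overline B(p_0,1)=\{u\geq0\}$ and contains two opposite points of $S(p_0,1)$. Hence $\overline B(p_0,1)$ is indeed its circumscribed ball.

Write $\LL u=Qu+(n+1)u$. The quantity \eqref{trig} equals $u+O(u^2)$. So, by \eqref{graph}, there is a constant $\kappa\in(0,1)$ such that wherever $0\leq u\leq\kappa$ and $|Qu|\leq\kappa$,
\begin{equation}\label{crit}
H\geq-h,\qquad n\,\sd(r)(H-h)\leq\LL u-c\min\{1,|\nabla u|^2\}.
\end{equation}
Also $Qu=a^{ij}(\nabla u)u_{ij}$, with $a^{ij}$ smooth and $a^{ij}(p)=\delta^{ij}+O(|p|^2)$. Hence, if $|\nabla u|+|\nabla v|\leq\gamma\leq1$,
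\begin{equation}\label{add}
|Q(u+v)-Qu-\Delta v|\leq C\gamma\big(|\nabla v||\nabla^2u|+|\nabla^2v|\big).
\end{equation}
Let $\vt$ be the distance on $\Ss^n$ to $(1,0,\dots,0)$, and let $J=\sin^{n-1}\vt$. A function $u(\vt)$ is determined up to a constant by its \emph{flux} $m=Ju'/W$, and
\begin{equation}\label{flux}
u'=\frac{m}{\sqrt{J^2-m^2}},\qquad Qu=\frac{m'}{J}.
\end{equation}
Fix a smooth nonincreasing $\chi(\vt)$, equal to $1$ for $\vt\leq\frac14$ and to $0$ for $\vt\geq\frac12$.

\medskip\noindent\emph{Proof of $i)$.} For small $\sigma>0$, set $l=(\sigma^2+\vt^2)^{1/2}$ and
$$b_\sigma=\frac\kappa4\sigma^n\big(\sigma l^{-n-1}+l^{1-n}\big)\leq\frac\kappa2,\qquad m_\sigma=\int_0^\vt b_\sigma J.$$
Then
\begin{equation}\label{msig}
0\leq m_\sigma\leq C\min\{\vt,\sigma\}^n,\qquad m_\sigma\geq c\sigma^n\ \text{ for }\vt\geq\sigma.
\end{equation}
Let $D_\sigma\geq0$ be the smooth function with flux $-\chi m_\sigma$ which vanishes for $\vt\geq\frac12$. By \eqref{flux} and \eqref{msig},
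\begin{gather*}
|\nabla D_\sigma|\leq C\sigma,\qquad|\nabla^2D_\sigma|\leq C,\qquad QD_\sigma=-b_\sigma+O(\sigma^n),\\
D_\sigma\leq C\sigma^nl^{3/2-n},\qquad D_\sigma\geq c\,\omega(\sigma^n)\ \text{ for }\vt\leq\sigma.
\end{gather*}
A function of the form $Cl^{3/2-n}-cl^{1-n}$ is bounded from above for $l>0$. Therefore
$$\LL D_\sigma\leq C\sigma^n.$$
For $\sigma^n=c\eps$, the graph of $D_\sigma$ satisfies $(P_\eps)$ by \eqref{crit}. It has property $i)$, because $\omega(\sigma^n)\leq\sigma$. It also has property $ii)$ when $A_0\leq4$.

\medskip\noindent\emph{The outer sheets.} Let $\varphi$ be a $\mathcal G$-invariant smooth function on $\Ss^n$, depending only on $n$, such that $|\varphi|$ is even and $|\nabla\varphi|=1$ on $\{\varphi=0\}$. Let $c_1$ be a small constant, $N\geq1$ an integer, and $0<\Theta\leq c_1N\eps/2$. Choose distinct $t_1,\dots,t_N\in(0,c_1\eps)$ with
$$\sum_j\frac{t_j}{\sqrt{1+t_j^2}}=\Theta,$$
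and set $u_0=\max t_j\cdot\max|\varphi|\leq Cc_1\eps$. The graphs of the functions $u_0-t_j|\varphi|$ lie in $\{0\leq u\leq u_0\}$, and one of them touches $S(p_0,1)$ at two opposite points. They meet only along
$$\Gamma_0=\{\varphi=0,\ u=u_0\}.$$
Their smooth pieces satisfy $|H|\leq h+Cc_1\eps<(1+\eps)h$. Along $\Gamma_0$, their $2N$ inward conormals, normalized for the metric $du^2+g_\Ss$, are distinct and have sum $-2\Theta\partial_u$.

It remains to supply two inner pieces, lying in $\{u>u_0\}$ apart from their boundary $\Gamma_0$, which satisfy $|H|<(1+\eps)h$ and have distinct conormals with sum $2\Theta\partial_u$. They must be embedded, disjoint away from $\Gamma_0$, and $\mathcal G$-invariant near $\Gamma_0$. Lemma \ref{junction}, applied to each orbit in $\Gamma_0$, then produces a closed embedded hypersurface satisfying $(P_\eps)$. It is connected for the choices made below.

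\medskip\noindent\emph{Proof of $ii)$ for $A_0\geq4$.} Let $\varphi$ be the suitable positive multiple of $\xi_1^2+\xi_2^2-\frac2{n+1}$. Then $\Delta\varphi=-2(n+1)\varphi$, and $\varphi\geq c$ on $\{\vt\leq\frac12\}$. With small constants $c_2$ and $c_3$, put
$$N=\lfloor A_0/2\rfloor-1,\qquad t=c_2\min\{1,N\eps\},\qquad\Theta=\frac t{\sqrt{1+t^2}},\qquad\sigma^n=c_3t.$$
The inner pieces are the graphs of
$$u=u_0+t|\varphi|+D_\sigma$$
over $\{\varphi\geq0\}$ and $\{\varphi\leq0\}$. For $\vt\geq\frac12$ we have
$$\LL u\leq(n+1)(u_0-t|\varphi|)+Ct|\nabla u|^2,$$
and the last term is absorbed by that of \eqref{crit}. For $\vt\leq\frac12$, \eqref{add} gives
$$\LL u\leq(n+1)(u_0-t\varphi)+C\sigma^n+Ct(\sigma+t)\leq(n+1)u_0.$$
Hence $|H|\leq h+Cu_0<(1+\eps)h$. Each of the $N+1$ graphs has volume at most $\frac32V(S(p_0,1))$, so $A\leq A_0$. As $N\geq A_0/6$, at the point $\vt=0$ of the inner graph we have
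$$1-r\geq c\,\omega(\sigma^n)\geq c\min\{1,\omega(\eps A_0)\}.$$

\medskip\noindent\emph{Proof of $iii)$.} In the coordinates $x=e^{-u}\xi\in\R^{n+1}$, the metric is $\lambda^2|dx|^2$ with $\lambda$ smooth, positive and radial. If $H_e$ and $\nu_e$ are the Euclidean mean curvature and normal, then
\begin{equation}\label{conf}
|H|\leq C\big(|H_e|+|\langle x,\nu_e\rangle|\big).
\end{equation}
Let $\varphi=\xi_3$ if $n=2$, and let $\varphi$ be a multiple of $\xi_1^2+\xi_2^2-\frac1{n-1}$ if $n\geq3$. The cone $\mathcal C$ over $\{\varphi=0\}$ is minimal in $\R^{n+1}$. We claim that there is an embedded $\mathcal G$-invariant hypersurface $Z$ of the unit ball, of volume at most $C$, which equals $\mathcal C$ for $|x|\geq\frac12$, meets $B(p_0,\eta/2)$ and has $|H|<h/2$.

For $n=2$, take the plane $\mathcal C$ itself. For $n\geq3$, there is a smooth, connected, properly embedded, $\mathcal G$-invariant minimal hypersurface of $\R^{n+1}$ whose dilations by factors tending to $0$ converge to $\mathcal C$, smoothly and with multiplicity one away from the origin (see \cite{Ma}, Theorem 1 and Sections 3 and 4). Take a very small dilation and interpolate it with $\mathcal C$ in $\{\frac14\leq|x|\leq\frac12\}$. Both terms in \eqref{conf} tend uniformly to $0$ with the dilation factor, which proves the claim.

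The inner pieces are the two Euclidean normal graphs of $\pm s(e^{-2u_0}-|x|^2)$ over $Z\cap\{|x|\leq e^{-u_0}\}$, where $s=e^{u_0}s_0/2$ and $s_0>0$ is small, independently of $u_0$. Their conormals are symmetric about $\partial_u$, with $\Theta=(1+s_0^2)^{-1/2}$. So we can take $N=\lceil2/(c_1\eps)\rceil$, and $A\leq C/\eps$.\qed

\medskip\noindent{\bfseries Remark.} The graph of $D_\sigma$ has $\Lambda\leq C$, and $|dF(v)|^2-1\geq c\,\omega(\eps)$ at $\vt=0$ by \eqref{dF}. So the estimate of $dF$ in Theorem \ref{thm2} is sharp too.

\subsection{Proof of Theorem \ref{thm4}}

We keep the notation of Section \ref{ex1}. For small $\tau>0$ we build examples with $\Lambda\leq C/\tau$ and with $\eps=C\tau^{n/2}$, respectively $\eps=C\tau^{n-1}$. Let $\mu=\sin^{n-1}\tau$. Let $\beta(\vt)$ be smooth and nondecreasing, equal to $0$ for $\vt\leq3\tau/2$ and to $1$ for $\vt\geq2\tau$.

Three observations will be used. First, two graphs over $[\tau,3\tau/2]$ with fluxes $\mu$ and $-\mu$ and the same value at $\tau$ join smoothly. Indeed, together they form a solution $\vt(u)$ of $\vt_{uu}=JJ'/\mu^2$. The height of each is comparable to $\tau$. Second, on $(\tau,2\tau]$ all the graphs below satisfy $|m|\geq\mu/2$, $-\kappa\leq Qu\leq0$ and $0\leq u=o(1)$. Their slope is then at least $c$, so $|H|\leq h$ there by \eqref{crit}. We thus need to estimate $\LL u$ only for $\vt\geq2\tau$. Third, the principal curvatures of a rotational graph for the metric $du^2+g_\Ss$ are $(m/J)\cot\vt$ and $Qu-(n-1)(m/J)\cot\vt$. So $|B|\leq C/\tau$ wherever $\vt\in[\tau,\pi/2]$ and $|Qu|\leq\kappa$.

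\medskip\noindent\emph{The outer sheet.} Let $u_1\geq0$ be the function on $[\tau,\pi/2]$ which vanishes for $\vt\geq\frac12$ and has flux
$$m_1=-\mu\chi\cdot\Big(1+\frac\kappa4\int_0^\vt\beta\Big).$$
For $\vt\geq3\tau/2$ we have $|m_1|\leq\frac34J$. Thus \eqref{flux} gives
$$Qu_1=-\frac{\kappa\mu\beta}{4J}+O(\mu),\qquad c\tau\leq u_1(\tau)\leq C\omega(\tau^{n/2}),$$
and $u_1\leq C\mu\vt^{3/2-n}$ for $\vt\geq2\tau$. As for $D_\sigma$, it follows that $\LL u_1\leq C\mu$ for $\vt\geq2\tau$. Extend $u_1$ by symmetry about $\vt=\pi/2$. Its graph is a sphere with two opposite holes, it contains an equator of $S(p_0,1)$, and it satisfies $|H|\leq h+C\tau^{n-1}$.

\medskip\noindent\emph{Proof of $ii)$.} Let $\sigma=K\sqrt\tau$, with $K$ a large constant. The function $\widetilde m=\int_0^\vt\beta b_\sigma J$ also satisfies \eqref{msig}. For $\alpha\in[0,1]$, let $u_2$ have flux
$$m_2=m_1+\chi\cdot(2\mu-\alpha\widetilde m),\qquad u_2(\tau)=u_1(\tau).$$
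Then $m_2=\mu$ on $[\tau,3\tau/2]$. For $\vt\geq3\tau/2$ we have $|m_2|\leq\frac45J$, and so
\begin{equation}\label{gap}
u_2'-u_1'=\gamma\,\chi\cdot(2\mu-\alpha\widetilde m)/J,\qquad1\leq\gamma(\vt)\leq C.
\end{equation}
For $\alpha=0$ this gives $u_2(\pi/2)>0$. For $\alpha=1$ it gives
$$u_2(\pi/2)\leq C\omega(\tau^{n/2})-c\,\omega(\sigma^n)<0$$
if $K$ is fixed large and $\tau$ is small, since $\omega(\sigma^n)/\omega(\tau^{n/2})\to K^n$. We can therefore choose $\alpha$ so that $0<u_2(\pi/2)\leq\mu$.

As $\widetilde m$ is nondecreasing, $u_2-u_1$ first increases and then does not increase. Hence $u_2>u_1$ on $(\tau,\pi/2]$. Integrating \eqref{gap} from $\vt\geq2\tau$ to $\pi/2$, we get
$$u_2\leq u_1+\mu+C\alpha\sigma^nl^{3/2-n}.$$
Also $Qu_2=Qu_1-\alpha\beta b_\sigma+O(\mu+\sigma^n)$, so that $|Qu_2|\leq\kappa$. For $\vt\geq2\tau$ we conclude that
$$\LL u_2\leq\LL u_1+\alpha\big(C\sigma^nl^{3/2-n}-b_\sigma\big)+C(\mu+\sigma^n)\leq C\tau^{n/2}.$$
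Extend $u_2$ by symmetry. The graphs of $u_1$ and $u_2$ form an embedded $\Ss^1\times\Ss^{n-1}$ with $|H|\leq h+C\tau^{n/2}$ and $\Lambda\leq C/\tau$. Moreover $A\to2$ as $\tau\to0$.

\medskip\noindent\emph{Proof of $i)$.} For $n=2$ use $ii)$. For $n\geq3$ we attach many outer sheets to a single inner one. Define $\ell$ by $\ell^n=\tau^{n-3/2}$, so that $\tau\ll\ell\ll1$. Let $\{\xi_j\}$ be maximal among the $\ell$-separated subsets of $\Ss^n$ invariant under $\xi\mapsto-\xi$, and let $\vt_j$ be the distance to $\xi_j$. Then $\vt_*:=\min_j\vt_j\leq\ell$ everywhere.

There is a smooth function $G$ on $\Ss^n$ with $|\nabla^iG|\leq C\ell^{2-i}$ for $i\leq2$, such that
$$G=0\ \text{ on }\{\vt_*\leq\ell/8\},\qquad\Delta G\leq-c\ \text{ on }\{\vt_*\geq\ell/4\}.$$
Indeed, let $e(t)=\exp(-16n/(2-t))$ for $t<2$ and $e(t)=0$ for $t\geq2$. Then $e''+4(n-1)e'>0$ on $[\frac14,2)$. Take $G=-\ell^2\sum_je(\vt_j/\ell)$, cut off on the disjoint balls $\{\vt_j<\ell/4\}$. At each point only a bounded number of terms are nonzero.

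Let $\chi_\ell(\vt)\in[0,1]$ be smooth, equal to $1$ for $\vt\leq\ell/4$ and to $0$ for $\vt\geq\ell/3$. Put
$$m_3=\mu-\kappa_1\int_0^\vt\beta\chi_\ell J,$$
with $\kappa_1$ chosen so that $m_3=0$ for $\vt\geq\ell/3$. Then $\kappa_1$ is comparable to $\mu\ell^{-n}$, hence to $\sqrt\tau$. Let $u_3$ have flux $m_3$ and vanish for $\vt\geq\ell/3$. It is nondecreasing, $Qu_3=-\kappa_1\beta\chi_\ell$, and $-C\tau\leq u_3\leq0$ because $n\geq3$. For $\vt\geq\ell/8$, its first and second derivatives are $O(\sqrt\tau)$.

On $\{\vt_*\geq\tau\}$ define
$$u=u_1(\tau)-u_3(\tau)+\sum_ju_3(\vt_j)+K\tau G.$$
For fixed $K$ and small $\tau$ we have $0\leq u\leq C\tau$, with $C$ independent of $K$. By \eqref{add},
$$Qu=-\kappa_1\sum_j(\beta\chi_\ell)(\vt_j)+K\tau\Delta G+o(\tau),$$
and the last two terms vanish on $\{\vt_*\leq\ell/8\}$. On $\{\vt_*\geq\ell/4\}$ we get $\LL u\leq(C-cK)\tau+o(\tau)$, which is negative if $K$ is fixed large. On $\{2\tau\leq\vt_*\leq\ell/4\}$ we get $\LL u\leq-c\sqrt\tau+CK\tau<0$. So the graph of $u$ has $|H|\leq h$ and $|B|\leq C/\tau$.

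For each pair $\pm\xi_j$, attach a rotated copy of the outer sheet along the two corresponding holes. The result is a smooth, closed, connected, immersed hypersurface with $|H|\leq h+C\tau^{n-1}$. It is oriented by the outward normal on the outer sheets and the inward normal on the inner one. The waist of a neck does not separate it, so it is not simply connected.\qed

\section{Proof of the technical lemmas}\label{tech}

\subsection*{Proof of Lemma \ref{doubling}}

Write $\omega=\omega(\eps)$. Since $x\in S(p_0,1)$, we have $f\leq Ct$ on $\{d<2t\}$. Multiply $\Delta f$ by $f\psi^2(d/2t)$ and integrate by parts. With $|\Delta f|\leq C$ and \eqref{av1}, this gives
\begin{equation}\label{cacc}
\int_{\{d<t\}}\Big(\frac{f^2}{t^2}+|\nabla f|^2\Big)\leq C\int_{\{d<2t\}}\Big(\frac{f^2}{t^2}+f\Big)\leq CV\omega\,t^{n-1}.
\end{equation}
On $\{d\leq\frac14\}$, Taylor's formula for $r$ along the ambient geodesic to $x$ reads $1=r-d\,\langle\nablab r,\nablab d\rangle+O(d^2)$. Hence
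$$|\langle\nablab d,\nu\rangle|\leq|\langle\nablab d,\nablab r\rangle|+|\nabla r|\leq C\big(f/d+|\nabla f|+d\big).$$
Insert this in Lemma \ref{mono} with $v=1$. The function $\hat\psi(d/t)$ is supported in $\{t/2\leq d\leq t\}$, and $t^{-n-1}\int\hat\psi(d/t)=I_1'+nI_1/t$. With \eqref{cacc} we obtain
$$I_1'\leq CI_1+CV\omega\,t^{-2}+C_3t^2\big(I_1'+nI_1/t\big),$$
where $C_3$ does not depend on $t_0$. We may assume that $t_0$ was chosen with $C_3t_0^2\leq\frac12$. Then $I_1'\leq CI_1+CV\omega t^{-2}$. Integration gives $I_1(t_0)\leq C(I_1(t)+V\omega/t)$, which implies the lemma.\qed

\subsection*{Proof of Lemma \ref{dist}}

Suppose that $\rho(y)\geq\pi$. Then all unit speed $g_0$-geodesics from $y$ exist and stay in $\overline\Omega$ up to time $\pi$. Their endpoints depend continuously on the initial direction and lie in the finite set $\overline\Omega\cap\Pi^{-1}(-\Pi(y))$. As $\Ss^{n-1}$ is connected, the endpoints coincide. These geodesics therefore define a continuous section $\Ss^n\to\overline\Omega$ of $\Pi$. Its image is open and compact, so $\overline\Omega=M$, a contradiction.

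Now let $y\in\Omega$. Take a shortest $g_0$-geodesic from $y$ to $\partial\Omega$, with endpoint $z$, and let $\xi=\Pi(z)$. Its length is less than $\pi$ and $g_0$ has curvature $1$, so $y$ is not conjugate to $z$. Each $y'$ near $y$ is thus joined to $z$ by a nearby geodesic, whose length is $d_{\Ss^n}(\Pi(y'),\xi)$. This proves the second assertion.

Consequently $\rho$ is locally semiconcave in $\Omega$, and $\Delta_{g_0}\rho\leq(n-1)\cot\rho\leq(n-1)/\rho$ wherever $\rho$ is twice differentiable. The singular part of the Laplacian of a semiconcave function is nonpositive, so the inequality holds in the sense of distributions.\qed

\subsection*{Proof of Lemma \ref{junction}}

Here constants may depend on all the data, but not on the parameter $\tau$ introduced below.

\medskip\noindent\emph{Step 1: coordinates.} In the conformal coordinates $x$ of Section \ref{ex1}, write the points near $\Gamma$ as
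$$x=\big((a_0+y_1)e^{iz/a_0},\,(b_0+y_2)\zeta\big),\qquad\zeta\in\Ss^{n-2},$$
with $\zeta=1$ if $n=2$, so that $\Gamma=\{y=0\}$. A surface in the Euclidean $(y,z)$-space which is $2\pi a_0$-periodic in $z$ generates a hypersurface. Let $\nu$ and $\II$ now be the Euclidean normal and second fundamental form of this surface, and let $\lambda_0$ be the value of $\lambda$ on $\Gamma$. The mean curvature of the hypersurface is given by an expression
$$\HH:=n\lambda_0H=\tr\II+\mathsf a(y,\nu)\cdot\II+\mathsf b(y,\nu),\qquad\mathsf a(0,\cdot)=0,$$
with $\mathsf a$ and $\mathsf b$ smooth. It is invariant under $z\mapsto-z$. We need $|\HH|<h_0:=n\lambda_0h'$. Each $\Sigma_j$ is generated by the vertical cylinder over a curve which leaves $y=0$ in a unit direction $e_j$. The $e_j$ are distinct and $\sum e_j=0$.

\medskip\noindent\emph{Step 2: the saddle tower.} Taken in cyclic order, the $e_j$ are the sides of a strictly convex polygon. To such a polygon, Karcher's construction (\cite{Kar}; see \cite{PT} and \cite[Section 2]{CT}) associates a connected, properly embedded minimal surface of $\R^3$ with the following properties. It has period $2$ in $z$ and is symmetric under $z\mapsto-z$. Its quotient $T$ by the period is conformally a sphere $\widehat T$ minus $2k$ points $p_j$ of the equator, and the symmetry acts as the reflection in the equator. The Gauss map $\nu$ extends conformally to $\widehat T$. Its vertical component $\nu^z$ is positive on an open hemisphere $D$ and vanishes on $\partial D$. The end $p_j$ is asymptotic to a vertical half-plane in the direction $e_j$.

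Put $n_j=\nu(p_j)$, a horizontal vector orthogonal to $e_j$. On the end $p_j$, let $s=\langle y,e_j\rangle$. The end is the graph in the direction $n_j$ of a function $v_j(s,z)$, which converges exponentially to a constant, with all derivatives, as $s\to\infty$. We call a function on $T$ even if it is invariant under the symmetry.

\medskip\noindent\emph{Step 3: the linearized equation.} Let $L=\Delta_T+|\II|^2$. We claim that \emph{for every even $E_0\in C_c^\infty(T)$ there is a solution of $Lw_0=E_0$ which, on each end, differs from an affine function of $s$ by a term decaying exponentially with its derivatives.}

Choose a round metric on $\widehat T$ invariant under the symmetry, and let $\widehat L=\Delta+|d\nu|^2$ in this metric. On $T$ it is a positive multiple of $L$, and $\widehat L\nu=0$. We first show that an even $v\in\ker\widehat L$ which vanishes at all the $p_j$ is zero. For this we use conjugate Jacobi functions, an idea taken from \cite{MR,CR}.

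Take conformal coordinates on $\overline D$, denote derivatives by subscripts, and orient so that $\nu_2=\nu\times\nu_1$. Since $v\Delta\nu=\nu\Delta v$, there is $Y:\overline D\to\R^3$ with
$$Y_1=v_2\nu-v\nu_2,\qquad Y_2=v\nu_1-v_1\nu.$$
We have $\langle\Delta Y,\nu\rangle=0$ and $\langle Y_1,\nu_1\rangle+\langle Y_2,\nu_2\rangle=0$. So $v^*=\langle Y,\nu\rangle$ satisfies $\widehat Lv^*=0$. As $v$ and the horizontal part of $\nu$ are even, their normal derivatives vanish on $\partial D$. Hence the horizontal part of $Y$ is constant on $\partial D$, and we take it to be $0$. Then $v^*=0$ on $\partial D$. The positive function $\nu^z$ is a first Dirichlet eigenfunction of $\widehat L$ on $D$, so $v^*$ is a multiple of $\nu^z$. After adding a vertical constant to $Y$, we have $v^*=0$.

Differentiation of $v^*=0$ gives $\langle Y,\nu_1\rangle=-v_2$ and $\langle Y,\nu_2\rangle=v_1$. It follows that $Y\times\nu_i=-v_i\nu$, while $Y_i\times\nu=-v\nu_i$. Thus $X=v\nu+Y\times\nu$ is constant, and $v=\langle X,\nu\rangle$ on $\overline D$. The $n_j$ span the horizontal plane and $v(p_j)=0$, so $v$ is a multiple of $\nu^z$ on $D$. By Hopf's lemma, the Neumann condition forces $v=0$.

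Write the equation $Lw_0=E_0$ as $\widehat Lw_0=\widehat E_0$. Evaluation at the $p_j$ is injective on the even part of $\ker\widehat L$. So there are numbers $\alpha_j$ such that $\widehat E_0+\sum\alpha_j\,\mathrm{Dirac}_{p_j}$ annihilates this even part. It annihilates the odd part by symmetry. By the Fredholm alternative it equals $\widehat Lw_0$ for some distribution $w_0$. In a conformal coordinate $\varsigma$ centered at $p_j$, $w_0$ is the sum of a multiple of $\log|\varsigma|$ and a $C^1$ function. Also $s+\frac1\pi\log|\varsigma|$ is smooth. So $w_0$ is affine in $s$ up to an exponentially small term. Since $\II$ decays exponentially, elliptic estimates on $T$ give the decay of the derivatives of this term. The claim follows.

\medskip\noindent\emph{Step 4: gluing.} For a small $s_0$, write $\Sigma_j$ as the graph in the direction $n_j$ of a function $\gamma_j(\bar s)$, where $0\leq\bar s=\langle y,e_j\rangle\leq s_0$ and $\gamma_j(0)=\gamma_j'(0)=0$. Let $\chi_j$ be an even cutoff on $T$, supported in the end $p_j$ and equal to $1$ far out. Let $N$ be a vector field along $T$, equivariant under the symmetry, with $\langle N,\nu\rangle>0$ and $N=n_j$ far out on the end $p_j$. Let $w$ be any smooth function with the behavior at the ends described in Step 3. For $\tau=\pi a_0/i$, with $i$ a large integer, consider the surface $\Sigma^\tau$ parametrized by
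$$p\longmapsto\tau p+\Big(\tau^2w(p)+\sum_j\chi_j(p)\gamma_j(\tau s)\Big)N(p),$$
where $p$ runs over the tower, truncated at $s=s_0/\tau$. It is $2\pi a_0$-periodic in $z$.

On compact subsets of $T$, the surface $\tau^{-1}\Sigma^\tau$ is a perturbation of order $\tau$ of a minimal surface. Since $\mathsf a(0,\cdot)=0$, we get
\begin{equation}\label{core}
\HH(\Sigma^\tau)\longrightarrow E-L\big(\langle N,\nu\rangle w\big)\qquad(\tau\to0)
\end{equation}
locally uniformly, where $E$ is smooth, even and independent of $w$.

Far out on the end $p_j$, $\Sigma^\tau$ is the graph of
$$U(\bar s,\bar z)=\gamma_j(\bar s)+\tau v_j(s,z)+\tau^2w(s,z),\qquad(\bar s,\bar z)=(\tau s,\tau z).$$
For such graphs, $\HH=\mathsf A^{ab}(\bar s,U,DU)U_{ab}+\mathsf A^0(\bar s,U,DU)$ with smooth coefficients. The minimality of $T$ means that $\mathsf A^{ab}(0,0,Dv_j)(v_j)_{ab}=0$. We have
$$|\bar s|+|U|+|DU-Dv_j|\leq C\tau(1+s).$$
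So the term $\tau^{-1}D^2v_j$ of $D^2U$ contributes $O((1+s)e^{-cs})$ to $\HH$. Furthermore $|U-\gamma_j|+|DU-D\gamma_j|+|D^2w|\leq C(\tau+e^{-cs})$. Therefore
\begin{equation}\label{ends}
\big|\HH(\Sigma^\tau)-\HH(\Sigma_j)(\bar s)\big|\leq C\big(\tau+(1+s)e^{-cs}\big)\qquad(\bar s\leq s_0).
\end{equation}

With $w=0$, \eqref{core} and \eqref{ends} show that $E$ tends to $\HH(\Sigma_j)(0)$ at $p_j$. So $|E|<h_0$ outside a compact set. Let $E_0$ be the product of $E$ with an even, compactly supported cutoff with values in $[0,1]$, equal to $1$ on that set. Then $|E-E_0|<h_0$ on $T$. Take $w=w_0/\langle N,\nu\rangle$, with $w_0$ given by Step 3. By \eqref{ends}, there is $s_1$ such that $|\HH(\Sigma^\tau)|<h_0$ for $s\geq s_1$ and all small $\tau$. By \eqref{core}, the same holds on the remaining compact part when $\tau$ is small.

On $\{s_0/2\leq\bar s\leq s_0\}$, the difference $U-\gamma_j$ tends to $0$ in $C^2$. We can cut it off there and keep $|\HH|<h_0$, so that the surface joins the $\Sigma_j$ smoothly. If $s_0$ is small and $s_1$ is large, the ends $\{s\geq s_1\}$ lie in disjoint sectors about the $e_j$, because $|U|\leq C(\bar s^2+\tau)$. The part $\{s\leq2s_1\}$ is, after dilation, a small perturbation of an embedded surface. Hence the hypersurface is embedded. Its volume tends to that of $\bigcup\Sigma_j$ as $\tau\to0$.\qed

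\begin{thebibliography}{AGR}

\bibitem[AG]{AG} E. Aubry and J.-F. Grosjean, \emph{Metric shape of hypersurfaces with small extrinsic radius or large $\lambda_1$}, arXiv:1210.5689.

\bibitem[AGR]{AGR} E. Aubry, J.-F. Grosjean and J. Roth, \emph{Hypersurfaces with small extrinsic radius or large $\lambda_1$ in Euclidean spaces}, arXiv:1009.2010.

\bibitem[BK]{BK} C. Baikoussis and T. Koufogiorgos, \emph{The diameter of an immersed Riemannian manifold with bounded mean curvature}, J. Austral. Math. Soc. Ser. A 31 (1981).

\bibitem[CT]{CT} H. Chen and M. Traizet, \emph{Gluing Karcher--Scherk saddle towers I: Triply periodic minimal surfaces}, arXiv:2103.15676.

\bibitem[CG]{CG} B. Colbois and J.-F. Grosjean, \emph{A pinching theorem for the first eigenvalue of the Laplacian on hypersurfaces of the Euclidean space}, Comment. Math. Helv. 82 (2007).

\bibitem[CR]{CR} C. Cos\'in and A. Ros, \emph{A Plateau problem at infinity for properly immersed minimal surfaces with finite total curvature}, Indiana Univ. Math. J. 50 (2001).

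\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HK]{HK} T. Hasanis and D. Koutroufiotis, \emph{Immersions of bounded mean curvature}, Arch. Math. 33 (1979).

\bibitem[HX]{HX} Y. Hu and S. Xu, \emph{Recognizing shape via 1st eigenvalue, mean curvature and upper curvature bound}, arXiv:1905.01664.

\bibitem[In]{In} T. Inoue, \emph{Anisotropic extrinsic radius pinching for hypersurfaces and the stability of the Wulff shape}, arXiv:2412.20500.

\bibitem[Kap]{Kap} N. Kapouleas, \emph{Complete embedded minimal surfaces of finite total curvature}, J. Differential Geom. 47 (1997).

\bibitem[Kar]{Kar} H. Karcher, \emph{Embedded minimal surfaces derived from Scherk's examples}, Manuscripta Math. 62 (1988).

\bibitem[KM]{KM} B. Krummel and F. Maggi, \emph{Isoperimetry with upper mean curvature bounds and sharp stability estimates}, arXiv:1606.00490.

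\bibitem[Le]{Le} J. L. Lewis, \emph{Uniformly fat sets}, Trans. Amer. Math. Soc. 308 (1988).

\bibitem[Ma]{Ma} L. Mazet, \emph{Minimal hypersurfaces asymptotic to Simons cones}, J. Inst. Math. Jussieu 16 (2017); arXiv:1407.2474.

\bibitem[MR]{MR} S. Montiel and A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, in Lecture Notes in Math. 1481, Springer, 1991.

\bibitem[PT]{PT} J. P\'erez and M. Traizet, \emph{The classification of singly periodic minimal surfaces with genus zero and Scherk-type ends}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[Ro1]{Ro1} J. Roth, \emph{Extrinsic radius pinching for hypersurfaces of space forms}, Differential Geom. Appl. 25 (2007); arXiv:math/0603494.

\bibitem[Ro2]{Ro2} J. Roth, \emph{Extrinsic radius pinching in space forms of nonnegative sectional curvature}, Math. Z. 258 (2008); arXiv:math/0609492.

\bibitem[Si]{Si} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

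\bibitem[Tr]{Tr} M. Traizet, \emph{Construction de surfaces minimales en recollant des surfaces de Scherk}, Ann. Inst. Fourier 46 (1996).

\end{thebibliography}

\end{document}
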